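# Sobolev-Encoded Quantum Circuits for Solving Non-linear Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor-programmable variational solvers multiply fields by postselection, with a success probability that typically decays exponentially in the number of qubits. The existing remedy within this scheme reconstructs the field classically at every time step. We show that for shocks and for two-dimensional flows it suffices to encode a derivative of the field and to change the product circuit accordingly. For a step profile on $2^n$ points, the success probability rises from $2^{1-n}$ to $\Theta(1/n^2)$. A matching lower bound, valid for every encoding, identifies the cost of multiplication with the $\ell_1$ norm of the Fourier coefficients. We build a time step with subnormalization two, arbitrarily small time-discretization error and a measurable error bound. For the two-dimensional Navier–Stokes and Euler equations, its size is within a factor $O(\sqrt n)$ of the Courant limit, uniformly in viscosity and time.

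## I. Introduction

A field on $N^d$ grid points, $N=2^n$, fits into the amplitudes of $dn$ qubits. Variational solvers for partial differential equations (PDEs) exploit this by storing the field as a parametrized circuit that is retrained after each time step [1]. Siegl *et al.* [2] made this approach programmable. They compile matrix product operators into postselected circuits, combine all terms of a PDE in one circuit, and infer the norm and the training fidelity from its measurements.

The non-linear term limits their scheme. It is evaluated with two copies of the state and a ladder of CNOT gates, which succeeds with probability $\Theta(N^{-d})$ for delocalized fields. Diagonal block encodings built directly from the state suffer the same loss [3].

The most recent tensor-programmable solver [4] avoids the loss by reconstructing the field as a classical tensor train at every step and compiling it into a diagonal operator. It reports stable success probabilities numerically, but it needs a field of manageable bond dimension. Approximate products of smooth functions can also be improved in Fourier space [5].

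Related constructions appear in Carleman solvers. Reference [6] compiles the Duhamel series at orders two and three, merges the derivative with the heat kernel, and proves an operator-norm lower bound for a fixed encoding. Reference [7] uses a weighted Fourier encoding to block-encode a dissipation-weighted Navier–Stokes term with a grid-independent normalization proportional to $1/\nu$, where $\nu$ is the viscosity. That weighted Fourier spaces carry a bounded multiplication on their Hilbert tensor product is known from reproducing kernel Hilbert algebras, which have been used for Koopman embeddings [8].

In this article we keep the variational loop of Ref. [2] and obtain three improvements.

1. We give a product circuit that works with any ansatz and needs no classical description of the field. Its subnormalization is $O(n)$ for fields with shocks and $O(\sqrt n)$ for two-dimensional fields of bounded enstrophy, independently of $\nu$.
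2. We prove that these orders are optimal over all encodings, for circuits that consume prepared states. We also find the optimal order for a three-dimensional Kolmogorov spectrum.
3. We construct a complete time step with a certified error, and bound the number of steps in advance for large data and long times.

As in Ref. [2], the classical optimization is heuristic. Our error bounds hold whatever it returns.

Section II presents the scheme and Section III applies it to the Burgers and Navier–Stokes equations. Section IV gives the lower bound and compares methods, and Section V concludes. Proofs are in the appendices.

## II. Methods

Each iteration starts from a circuit and a norm that represent the current field. A postselected circuit advances the field in time, a new ansatz is trained on its output, and two measurements give the new norm and an error bound.

A circuit applies an operator $O$ with *subnormalization* $\alpha$ if its action, postselected on all auxiliary qubits being zero, is $O/\alpha$. The success probability on a unit vector $\psi$ is then $\|O\psi\|^2/\alpha^2$.

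### A. Field encoding

We use a periodic grid on $[0,2\pi)^d$ with spacing $h=2\pi/N$ and $N\ge4$. Wave vectors $k\in\{-N/2,\dots,N/2-1\}^d$ are added modulo $N$. With $\hat u_k=N^{-d}\sum_xu(x)e^{-ik\cdot x}$ and $\langle k\rangle=\max(1,|k|)$, define

$$E_su=\sum_k\langle k\rangle^s\hat u_k|k\rangle,\qquad \|u\|_s=\|E_su\|. \tag{1}$$

The dimension $d$ and the index $s\ge0$ are fixed. We store a field as $E_su=\theta\,U|0\rangle$, where $\theta>0$ is a classical number and $U$ is a real ansatz circuit followed by a quantum Fourier transform. Vector components occupy a few extra qubits.

The case $s=0$ is the plain amplitude encoding of Refs. [1,2]. For a mean-free incompressible flow in two dimensions, $s=1$ is isometric to encoding the vorticity.

### B. Mapping the non-linear operator

In Fourier space, the CNOT ladder adds two wave vectors and projects one register onto the uniform superposition. Our circuit instead projects the *smaller* wave vector onto a state concentrated at low frequencies. This follows the splitting into low and high frequencies used for paraproducts [9].

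Let $\ell(k)$ be the least $\ell\ge0$ with $k\in[-2^\ell,2^\ell)^d$, and set $|g\rangle=\sum_k2^{-s\ell(k)}|k\rangle$. Counting the points on each level gives

$$\|g\|^2=2^d+(2^d-1)\sum_{\ell=1}^{n-1}2^{(d-2s)\ell}. \tag{2}$$

**Theorem 1.** *For $0\le s'\le s$ there is a field-independent circuit whose postselected action $C$ satisfies*

$$\mu_s\,C\,(E_su\otimes E_{s'}v)=E_{s'}(uv),\qquad \mu_s=2^{2s+1/2}\|g\|, \tag{3}$$

*for all fields $u,v$. It takes $\mathrm{poly}(n,\log(1/\eta))$ gates at precision $\eta$.*

Multiplication by $u$ therefore has subnormalization $\alpha=\mu_s\|u\|_s$. By Eq. (2), $\mu_s$ is $O(1)$ for $s>d/2$, $O(\sqrt n)$ for $s=d/2$, and $O(N^{d/2-s})$ for $s<d/2$. With $s'=s$ the output is in the same encoding as the input, so products can be iterated.

With $s'=0$ we recover the diagonal block encoding of Ref. [4], up to a factor of two and without reconstructing the field.

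**Corollary 1.** *Let $\alpha=\mu_s\|u\|_s$, and suppose a bound $c$ is known with $\max_x|u(x)|\le c<\alpha/2$. Then $\mathrm{diag}(u)$ can be block-encoded with subnormalization $2c$ and error $\eta c$, using $O\big((\alpha/c)\log(\alpha/(c\eta))\big)$ calls to $U$ and $U^\dagger$.*

Both statements are proved in Appendix A.

### C. Computing time steps

We consider spatially discretized equations

$$\frac{d\hat u_k}{dt}=-\lambda_k\hat u_k+\Gamma_k\sum_{p+q=k}\hat u_p\otimes\hat u_q,\qquad \|\Gamma_k\|\le\kappa,\quad \nu\|\Gamma_k\|^2\le\lambda_k, \tag{4}$$

with $\nu\ge0$. Constraints such as incompressibility are described by an orthogonal projector $\Pi=\bigoplus_k\Pi_k$ with $\Pi_k\Gamma_k=\Gamma_k$. We assume that Eq. (4) and $\Pi$ preserve real fields, and that all coefficients can be computed to $b$ bits in time $\mathrm{poly}(n,b)$.

**Theorem 2.** *Let $y(t)=E_su(t)$ solve Eq. (4) with $y(0)=\theta\,\Pi\,U|0\rangle$, and let*

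$$0<\tau\le\max\left\{\frac1{16\,\kappa\mu_s\theta},\ \frac{\nu}{48\,\mu_s^2\theta^2}\right\}. \tag{5}$$

*For every $\eta\in(0,1/2)$ there is a circuit $W$ with postselected output $\tilde y/(2\theta)$, where $\|\tilde y-y(\tau)\|\le\eta\theta$. It uses $O(\log(1/\eta))$ controlled calls to $U$ and $\mathrm{poly}(n,\log(1/\eta),\log(2+\tau\max_k\lambda_k))$ other gates.*

The success probability is $\|y(\tau)\|^2/(4\theta^2)+O(\eta)$. It is close to $1/4$ whenever the norm changes little during the step. The stiffness of the viscous term places no restriction on $\tau$, and only one optimization is needed per step, whatever the accuracy.

The circuit is a linear combination of unitaries [10] over the binary trees of the Duhamel expansion [6,11]. It is constructed in Appendix B.

### D. Norm update and convergence measure

Let $U'$ be the newly trained ansatz and $\psi'=U'|0\rangle$. We perform two experiments with $R$ fresh shots each.

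1. Run $U'^\dagger W$ and measure all qubits. Let $\hat p$ be the fraction of shots in which every auxiliary qubit is zero and the field register is not.
2. Run the Hadamard test for $\mathrm{Re}\langle0|U'^\dagger W|0\rangle$. Let $\theta'$ be $2\theta$ times the sample mean.

Either quantity can also serve as the cost function during training. A negative sign of $\theta'$ is absorbed into $U'$.

**Theorem 3.** *Let $0<f<1$ and $L=\ln(3/f)$. With probability at least $1-f$,*

$$\|y(\tau)-\theta'\Pi\psi'\|\le\delta:=2\theta\left(\sqrt{\hat p}+2\sqrt{2L/R}+\eta\right). \tag{6}$$

*If $y(\tau)$ lies within $\delta_*$ of the line through $\psi'$, then $\delta\le\sqrt2\,\delta_*+O(\theta\sqrt{L/R}+\theta\eta)$ with probability at least $1-f/3$.*

Certifying a relative error $\varepsilon$ thus takes $O(L/\varepsilon^2)$ shots, with no factor that depends on the grid. The proof is in Appendix C.

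## III. Application to Differential Equations

We take $J$ equal steps up to time $T$. Let $v^j$ be the field represented after step $j$ and $\delta_j$ its certificate from Eq. (6). Let $\delta_0$ bound the initial encoding error, and put $\Delta=\sum_{j=0}^J\delta_j$.

All certificates hold together with probability at least $1-Jf$, and the statements below refer to this event. Errors are measured against the exact solution $u(t)$ of Eq. (4). Derivations are in Appendix D.

### A. Burgers' equation

With central differences, the equation reads

$$\dot u(x)=-\frac{u(x+h)^2-u(x-h)^2}{4h}+\nu\,\frac{u(x+h)-2u(x)+u(x-h)}{h^2}. \tag{7}$$

This is Eq. (4) with $\Pi=1$, $\Gamma_k=-i\sin(kh)/(2h)$, $\lambda_k=4\nu\sin^2(kh/2)/h^2$ and $\kappa=1/(2h)$.

We choose $s=1/2$. For a field with mean $\bar u$ and total variation $V=\sum_x|u(x+h)-u(x)|$,

$$\mu_{1/2}^2=8(n+1),\qquad \|u\|_{1/2}^2\le\bar u^2+nV^2/8. \tag{8}$$

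Hence $\alpha=O(n(V+|\bar u|))$, however sharp the shocks are.

As an example, take the step profile that equals one on half of the grid and zero elsewhere. The CNOT ladder squares it with probability $2^{1-n}$. Since $u^2=u$, our circuit succeeds with probability $1/\alpha^2\ge1/(12n^2)$.

**Corollary 2.** *Let $h(\max|u(0)|+2)\le2\nu$, and let $V'=V+|\bar u|+6$ be evaluated on $u(0)$. Take $J=\lceil6TNnV'\rceil$. As long as the accumulated certificates satisfy $\Delta\le N^{-1/2}$, every step satisfies Eq. (5), and*

$$N^{-1}\sum_x|v^J(x)-u(x,T)|\le\Delta .$$

The error bound contains no growth factor in $T$ or $1/\nu$.

### B. Navier–Stokes and Euler equations

We use the Fourier–Galerkin discretization with cutoff $K<N/3$, which has no aliasing. Here

- $\Pi_k=1-kk^T/|k|^2$ for $0<|k|_\infty\le K$, and $\Pi_k=0$ otherwise;
- $\Gamma_k(a\otimes b)=-i(k\cdot a)\Pi_kb$;
- $\lambda_k=\nu|k|^2$ and $\kappa=\sqrt d\,K$.

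In any dimension and for any $s\ge0$,

$$\|v^J-u(T)\|_0\le\Delta\,\exp\int_0^T\|\nabla u(t)\|_\infty\,dt. \tag{9}$$

In two dimensions we choose $s=1$, so that $\mu_1^2=32(3n+1)$. The squared norm $\|u\|_1^2$ is the mean square vorticity, which the dynamics cannot increase. We therefore clip each new norm $\theta'$ to $[-\theta,\theta]$.

**Corollary 3.** *Let $d=2$, $\nu\ge0$ and $\theta_0^2\le Z=\|u(0)\|_1^2$. For any outcomes of the training,*

$$J=\left\lceil128\,TK\sqrt{(3n+1)Z}\,\right\rceil$$

*steps satisfy Eq. (5). The final error obeys Eq. (9).*

The Courant condition of an explicit classical solver requires of order $TK$ steps, so the overhead is $O(\sqrt n)$ for fixed initial data. With the plain encoding and small $\nu$, Eq. (5) would require of order $TKN$ steps. The corollary includes the Euler equations, where normalizations proportional to $1/\nu$ are unavailable.

In three dimensions, any $s>3/2$ makes the second bound in Eq. (5) independent of the grid. Grid independence at positive viscosity also appears in Ref. [7].

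## IV. Scaling Analysis

### A. Lower bound for all encodings

We now allow the multiplier to be supplied as an arbitrary state. That state may depend non-linearly on the field and may consist of many copies. The field being multiplied may use any injective linear encoding $F$.

**Theorem 4.** *Let $u_z(x)=u(x-z)$ be the grid translates of a field $u$. Suppose there are one contraction $C$, unit vectors $\psi_z$ and numbers $\alpha_z>0$ such that*

$$\|\alpha_zC(\psi_z\otimes Fv)-F(u_zv)\|\le\varepsilon\|Fv\|$$

*for all $z$ and $v$. Then*

$$\max_z\alpha_z\ \ge\ \min\Big\{\sum_k|\hat w_k|:\ \max_x|w(x)-u(x)|\le\varepsilon\Big\}. \tag{10}$$

*For the step profile and $\varepsilon<1/2$, the right side is at least $\frac14(1-2\varepsilon)\ln(N/2)$.*

The proof, in Appendix E, is a factorization-norm argument. The logarithm is the one familiar from triangular truncation [12]. The theorem has three consequences.

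**The product circuit is optimal for its encoding.** Take $\varepsilon=0$ and $\hat u_k=\langle k\rangle^{-2s}$. Then any identity of the form (3) needs $\mu^2\ge\sum_k\langle k\rangle^{-2s}$, which matches $\mu_s^2$ up to a constant. In particular, no better two-copy circuit can repair the plain encoding.

**The step profile is resolved up to constants.** For every linear encoding and every exact product circuit, some translate is squared with probability at most $16/\ln^2(N/2)$. The optimal worst-case success probability is therefore $\Theta(1/n^2)$.

**Every power law is resolved up to constants.** Suppose $|\hat u_k|\asymp\langle k\rangle^{-r}$ with $r\ge0$ and arbitrary phases. For $s=r/2$, both $\mu_s^2$ and $\|u\|_s^2$ are of order $\sum_k\langle k\rangle^{-r}$. Theorem 1 then attains Eq. (10) with $\varepsilon=0$.

### B. Comparison with earlier schemes

The table lists the worst-case subnormalization $\alpha$ of one multiplication. Success probabilities scale as $\alpha^{-2}$.

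| Fields | Plain encoding [1,2] | Theorem 1 | Lower bound |
|---|---|---|---|
| $d=1$, bounded mean and variation | $\Theta(N^{1/2})$ | $O(n)$ | $\Omega(n)$ |
| $d=2$, $\lVert u\rVert_1\le1$ | $\Theta(N)$ | $O(\sqrt n)$ | $\Omega(\sqrt n)$ |
| $\lVert u\rVert_s\le1$, $s>d/2$ | $\Theta(N^{d/2})$ | $O(1)$ | $\Omega(1)$ |
| $d=3$, Kolmogorov spectrum $r=11/6$ | $\Theta(N^{3/2})$ | $O(N^{7/6})$ | $\Omega(N^{7/6})$ |

The hybrid solver [4] lies outside Theorem 4, because it compiles a different circuit for each field. Corollary 1 also lies outside it, because it uses $U^\dagger$.

In the first three rows, with $c$ of order one, Corollary 1 matches the hybrid normalization up to a constant using $\mathrm{poly}(n,\log(1/\eta))$ calls to the ansatz. It needs no tomography and no assumption on the bond dimension.

In the last row the gain is only polynomial, and Theorem 4 shows that no other choice of input state does better. For three-dimensional turbulence, classical reconstruction may therefore remain preferable.

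## V. Conclusion

For shocks and two-dimensional flows, the exponentially small success probability of the non-linear term comes from the choice of encoding. A Sobolev weight and a matching product circuit reduce the overhead to a polynomial in the number of qubits, of optimal degree. The resulting time step has constant subnormalization and a measurable error bound.

Several questions remain open. We have not shown that a shallow ansatz can represent the weighted field or be trained efficiently, and the weight emphasizes small scales. We therefore claim no end-to-end quantum advantage. The circuits use reversible arithmetic and are deeper than a CNOT ladder, their constants are not optimized, and we treat only periodic boundaries. All results are analytical.

## Appendix A: Product circuit

The levels satisfy $2^{\ell(k)-1}\le\langle k\rangle\le\sqrt d\,2^{\ell(k)}$. With $g_k=2^{-s\ell(k)}$, this gives

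$$\langle k\rangle^{-s}\le2^sg_k,\qquad g_k\le d^{s/2}\langle k\rangle^{-s}. \tag{A1}$$

By the convolution theorem, the desired map is

$$|p\rangle|q\rangle\mapsto\beta(p,q)\,|p+q\rangle,\qquad \beta(p,q)=\frac{\langle p+q\rangle^{s'}}{\langle p\rangle^s\langle q\rangle^{s'}}.$$

Reduction modulo $N$ does not increase length, so $\langle p+q\rangle\le2\max(\langle p\rangle,\langle q\rangle)$. Let $a=p$ if $\langle p\rangle\le\langle q\rangle$, and $a=q$ otherwise.

In the first case, $\beta\le2^{s'}\langle p\rangle^{-s}$. In the second, $\beta\le2^{s'}\langle p\rangle^{s'-s}\langle q\rangle^{-s'}\le2^{s'}\langle q\rangle^{-s}$. By Eq. (A1), $\beta\le4^sg_a$ in both cases.

The circuit has four stages.

1. Record in a flag qubit whether $\langle p\rangle>\langle q\rangle$.
2. Rotate an auxiliary qubit so that its $|0\rangle$ amplitude is $\beta/(4^sg_a)\le1$, and uncompute the arithmetic.
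3. Swap the two wave-vector registers if the flag is set, then add the first to the second. They now hold $|a\rangle|p+q\rangle$.
4. Apply a Hadamard gate to the flag, and undo the preparation of $|g\rangle/\|g\|$ on the first register.

Postselect everything except the second register on zero. The amplitude is

$$\frac{\beta}{4^sg_a}\cdot\frac1{\sqrt2}\cdot\frac{g_a}{\|g\|}=\frac\beta{\mu_s},$$

which proves Eq. (3). Component qubits are left untouched, so for vector fields the output encodes the pointwise tensor product.

Stages 1–3 are reversible arithmetic on numbers of $O(n+\log(1/\eta))$ bits. For stage 4, write $k$ in two's complement. Then $\ell(k)$ is fixed by the highest position at which some coordinate differs from its sign bit.

An automaton reading from the most significant bit needs only to remember the signs, or that this position has been passed. Hence $|g\rangle$ is a matrix product state of bond dimension at most $2^d+1$. Such a state is prepared by a sequential circuit of $O(n)$ constant-size gates [13]. This proves Theorem 1.

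For Corollary 1, set $s'=0$, apply $U$ to the first register, and conjugate the second by the Fourier transform. This block-encodes $\mathrm{diag}(u)/\alpha$.

We then use uniform singular value amplification [14, Theorem 30]. If all singular values of a block-encoded matrix are at most $1/(2\gamma)$ with $\gamma>1$, then $O(\gamma\log(\gamma/\eta))$ calls to the encoding and its inverse multiply them by $\gamma$, up to relative error $\eta$. Choosing $\gamma=\alpha/(2c)$ proves the claim. ∎

## Appendix B: Time-step circuit

Write $\mu=\mu_s$, $\psi=U|0\rangle$, $\Lambda=\mathrm{diag}(\lambda_k)$ and $\Gamma=\bigoplus_k\Gamma_k$. Let $C$ be the contraction of Theorem 1 with $s'=s$. Since $\Gamma$ commutes with the weights, Eq. (4) becomes

$$\dot y=-\Lambda y+\mu\Gamma C(y\otimes y).$$

**Tree expansion.** For $x\in[0,1]$, define

$$D(x)=16\,\theta\mu\tau\,x\,e^{-\tau x^2\Lambda}\,\Gamma .$$

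This operator is a contraction. Under the first bound in Eq. (5), $\|D(x)\|\le16\theta\mu\tau\kappa\le1$. Under the second, we use $\|\Gamma_k\|\le\sqrt{\lambda_k/\nu}$ and $\zeta e^{-\zeta^2}\le(2e)^{-1/2}$ to get

$$\|D(x)\|\le16\,\theta\mu\sqrt{\frac{\tau}{2e\nu}}\le\frac{16}{\sqrt{96e}}<1 .$$

Set $y(t)=0$ for $t<0$, and substitute $\tau x^2$ for the elapsed time in Duhamel's formula. For $0\le t\le\tau$,

$$y(t)=\theta e^{-t\Lambda}\Pi\psi+\frac1{8\theta}\int_0^1D(x)\,C\big[y(t-\tau x^2)^{\otimes2}\big]dx. \tag{B1}$$

For ordered binary trees, define recursively

$$Y_\bullet(t)=\mathbf 1[t\ge0]\,e^{-t\Lambda}\Pi\psi,$$

$$Y_{(\mathcal A,\mathcal B)}(t)=\int_0^1D(x)\,C\big[Y_{\mathcal A}(t-\tau x^2)\otimes Y_{\mathcal B}(t-\tau x^2)\big]dx .$$

All these vectors have norm at most one. Trees with $m$ leaves correspond to balanced bracket words of length $2(m-1)$, so there are at most $4^{m-1}$ of them. Therefore

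$$y(t)=\theta\sum_{m\ge1}8^{1-m}\sum_{\mathcal T\text{ with }m\text{ leaves}}Y_{\mathcal T}(t) \tag{B2}$$

converges absolutely and uniformly. Splitting each tree at its root shows that the sum solves Eq. (B1), so it is the unique solution. The terms with $m>M$ contribute at most $2^{1-M}\theta$.

Unrolling the recursion writes $Y_{\mathcal T}(\tau)$ as an average over independent uniform numbers $x_\iota\in[0,1]$, one for each internal node $\iota$. Node $\iota$ applies $D(x_\iota)C$. A leaf supplies $\mathbf 1[r\ge0]\,e^{-r\Lambda}\Pi\psi$, where $r=\tau(1-\sum x_\iota^2)$ and the sum runs over its ancestors.

**Circuit.** Hadamard gates prepare a uniform superposition of labels with three parts:

- $M$ bits, where the position of the first one defines $m$;
- $2(M-1)$ bits, of which the first $2(m-1)$ are read as a bracket word;
- $M-1$ numbers $x_\iota$ of $b$ bits each.

A label with no one in its first part, or with an unbalanced word, sets a failure flag.

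Controlled on a valid label, apply $U$ to the first $m$ of $M$ field registers. Then apply the leaf contractions and the node contractions from the bottom of the tree upwards, and move the result to the output register. Every contraction uses fresh auxiliary qubits. Finally, apply Hadamard gates to the label and postselect all other registers on zero.

The routing uses controlled swaps whose controls are computed from the label and then uncomputed. The operators $D(x)$ and $e^{-r\Lambda}\Pi$ are block diagonal in $k$ with blocks of constant size, so they are implemented by arithmetic and controlled rotations.

The output is the average over labels. A given tree with $m\le M$ leaves has weight $2^{-m}4^{1-m}=\frac12\,8^{1-m}$. The output is therefore the truncation of Eq. (B2), divided by $2\theta$, with each $x_\iota$ rounded down to $b$ bits.

**Rounding.** Let $\omega=\tau\max_k\lambda_k$. Rounding changes each $r$ by at most $2M\tau2^{-b}$.

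The indicator of a leaf can change only if $\sum x_\iota^2$ lies in an interval of length $2M2^{-b}$. Conditioned on all but one of the variables, this has probability at most $(2M2^{-b})^{1/2}$.

If no indicator changes, each leaf factor changes by at most $2M\omega2^{-b}$. For the nodes, $|1-2\zeta^2|e^{-\zeta^2}\le1$ and Eq. (5) give

$$\|D'(x)\|\le16\theta\mu\tau\|\Gamma\|\le1+3\sqrt\omega .$$

All factors are contractions, so their errors add. The normalized output changes by at most

$$2M(2M2^{-b})^{1/2}+M\big(2M\omega+1+3\sqrt\omega\big)2^{-b}.$$

Choosing $M=O(\log(1/\eta))$, $b=O(\log(M(2+\omega)/\eta))$, and precision $O(\eta/M)$ for each contraction proves Theorem 2. ∎

## Appendix C: Norm update and error certificate

Let $Q=1-|\psi'\rangle\langle\psi'|$. The event counted in the first experiment has probability $p=\|Q\tilde y\|^2/(4\theta^2)$.

By the multiplicative Chernoff bound, $\hat p\ge p-\sqrt{2pL/R}$ except with probability $e^{-L}$. This inequality implies $\sqrt p\le\sqrt{\hat p}+\sqrt{2L/R}$.

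By Hoeffding's inequality, $|\theta'-\mathrm{Re}\langle\psi'|\tilde y\rangle|\le2\theta\sqrt{2L/R}$ except with probability $2e^{-L}$.

The overlap $\langle\psi'|y(\tau)\rangle$ is real, since both vectors encode real fields. Hence

$$\begin{aligned}\|y(\tau)-\theta'\psi'\|&\le\|Qy(\tau)\|+|\langle\psi'|y(\tau)\rangle-\theta'|\\&\le2\theta\sqrt p+2\theta\sqrt{2L/R}+2\eta\theta\le\delta .\end{aligned}$$

Applying $\Pi$ fixes $y(\tau)$ and cannot increase the distance. This proves Eq. (6). If $\|y(\tau)\|\le\theta$, the true overlap lies in $[-\theta,\theta]$, so clipping $\theta'$ to this interval preserves the bound.

For the second statement, $\mathbb E\,e^{R\hat p}\le e^{(e-1)Rp}$. Markov's inequality gives $\hat p\le2p+L/R$ except with probability $e^{-L}$. Inserting $2\theta\sqrt p\le\delta_*+\eta\theta$ completes the proof. ∎

## Appendix D: Bounds for the applications

**Equation (8).** Equation (2) gives $\|g\|^2=n+1$ for $d=1$ and $s=1/2$.

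The Fourier transform of the first difference gives $|e^{ikh}-1|\,|\hat u_k|\le V/N$. Since $|e^{ikh}-1|\ge4|k|/N$, we obtain $|\hat u_k|\le V/(4|k|)$ for $k\ne0$. Summing with $\sum_{k=1}^{N/2}1/k\le n$ proves Eq. (8).

For the step profile, $\bar u=1/2$ and $V=2$, so $\alpha^2\le2(n+1)(2n+1)\le12n^2$.

**Corollary 2.** On fields with $h\max|u|\le2\nu$, an explicit Euler step of Eq. (7) of size at most $h^2/(2\nu)$ is non-decreasing in every argument. A monotone conservative scheme preserves the mean and pointwise bounds, contracts $\ell_1$ distances, and does not increase total variation [15]. Letting the step tend to zero transfers these properties to the flow of Eq. (7).

Retraining adds an error $e$ with $\|e\|_{1/2}\le\delta_j$. By Cauchy–Schwarz and Parseval,

$$\max|e|\le\sqrt{2n+1}\,\delta_j,\qquad |\bar e|\le N^{-1}\sum_x|e(x)|\le\delta_j,$$

$$V(e)\le Nh\Big(\sum_kk^2|\hat e_k|^2\Big)^{1/2}\le\pi\sqrt{2N}\,\delta_j .$$

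While $\Delta\le N^{-1/2}$, these errors together raise the maximum by less than 2, the modulus of the mean by less than 1, and the variation by less than 5. By induction, the flow stays in the monotone regime, and Eq. (8) gives $\theta_j\le\sqrt n\,V'$.

With $\mu_{1/2}\le4\sqrt n$ and $\kappa=N/(4\pi)$, Eq. (5) holds for $\tau\le\pi/(16NnV')$. The stated $J$ meets this condition. By $\ell_1$ contraction, the errors add without amplification. ∎

**Equation (9).** Between retraining times, the difference $e=v-u$ of two Galerkin solutions satisfies

$$\dot e=\nu\nabla^2e-\Pi\big[(v\cdot\nabla)e+(e\cdot\nabla)u\big].$$

Since $v$ is divergence free, the first advection term is orthogonal to $e$. Thus $\frac d{dt}\|e\|_0^2\le2\|\nabla u\|_\infty\|e\|_0^2$.

At retraining time $j$, the norm $\|e\|_0$ jumps by at most $\delta_j$, because $\|\cdot\|_0\le\|\cdot\|_s$. Grönwall's inequality gives Eq. (9).

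**Corollary 3.** In two dimensions, the Galerkin vorticity $\Omega$ obeys $\dot\Omega=\nu\nabla^2\Omega-P_K(u\cdot\nabla\Omega)$, where $P_K$ is the Fourier cutoff. The advection term is orthogonal to $\Omega$, so $\|y(\tau)\|\le\theta$.

Clipping is therefore admissible and gives $\theta_j\le\sqrt Z$ for all $j$. Finally,

$$16\,\kappa\mu_1\sqrt Z=128K\sqrt{(3n+1)Z},$$

so the stated $J$ satisfies Eq. (5). ∎

## Appendix E: Lower bound

Let $e_x$ be the field that equals one at $x$ and zero elsewhere, and put $\phi_x=Fe_x/\|Fe_x\|$. The functional $\psi\mapsto\langle\phi_x|C(\psi\otimes\phi_x)\rangle$ has norm at most one. It therefore equals $\langle\xi_x|\psi\rangle$ for some vector with $\|\xi_x\|\le1$.

Since $u_ze_x=u(x-z)e_x$, the hypothesis with $v=e_x$ gives

$$|\alpha_z\langle\xi_x|\psi_z\rangle-u(x-z)|\le\varepsilon .$$

The average $w(x)=N^{-d}\sum_z\alpha_z\langle\xi_{x+z}|\psi_z\rangle$ thus lies within $\varepsilon$ of $u(x)$ at every point. Its Fourier coefficients are $\hat w_k=\langle A_k|B_k\rangle$, where

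$$A_k=N^{-d}\sum_xe^{ik\cdot x}\xi_x,\qquad B_k=N^{-d}\sum_ze^{ik\cdot z}\alpha_z\psi_z .$$

Parseval's identity gives $\sum_k\|A_k\|^2\le1$ and $\sum_k\|B_k\|^2\le\max_z\alpha_z^2$. By Cauchy–Schwarz, $\sum_k|\hat w_k|\le\max_z\alpha_z$, which proves Eq. (10).

For the step profile, place the ones at $x=h,2h,\dots,(N/2)h$. For any $w$ within $\varepsilon$ of it, consider

$$S=\sum_{l=1}^{N/2-1}\frac{w(lh)-w(-lh)}l .$$

Each numerator has real part at least $1-2\varepsilon$, so $|S|\ge(1-2\varepsilon)\ln(N/2)$. On the other hand,

$$S=2i\sum_k\hat w_k\sum_{l=1}^{N/2-1}\frac{\sin(klh)}l .$$

The partial sums of $\sum_l\sin(lt)/l$ are bounded in modulus by the Gibbs constant $\int_0^\pi t^{-1}\sin t\,dt<2$. Hence $|S|\le4\sum_k|\hat w_k|$, which completes the proof. ∎
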